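\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oD}{\overline{D}}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title{Looijenga's Conjecture via a Polygon and an $L^2$ Estimate}
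\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Looijenga conjectured that a cusp singularity is smoothable whenever its dual cycle is anticanonical on a smooth rational surface. Gross, Hacking, and Keel proved this by mirror symmetry, and Engel proved it by constructing a normal crossings surface to which the criterion of Friedman and Miranda applies. We give a direct proof that uses neither method. A convex polygon determines an explicit family of blow-ups of a toric surface over the punctured disc. The fibers contain larger and larger approximate copies of a punctured neighborhood of the cusp, and one application of H\"ormander's estimate lets us insert the cusp as a central fiber.
\end{abstract}

\maketitle

\section{Introduction}

A normal surface singularity is a \emph{cusp} if the exceptional curve of its minimal resolution is a cycle of rational curves
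$$D=D_1+\cdots+D_n,$$
where a cycle of length one is a nodal rational curve. Each cusp has a \emph{dual} cusp, whose cycle we denote by $D'$. Looijenga \cite{Loo81} showed that if the cusp with cycle $D'$ can be smoothed, then $D$ occurs as an anticanonical divisor on a smooth rational surface, and he conjectured that this condition is also sufficient.

We know of two proofs of the conjecture. Gross, Hacking, and Keel \cite{GHK15} find the smoothing in the mirror family of the rational surface. They need the consistency of a scattering diagram defined by Gromov--Witten invariants, and the convergence of its theta functions. Engel \cite{Eng18} builds a triangulated integral-affine sphere, and from it a normal crossings surface, one of whose components is a hyperbolic Inoue surface. He then applies the criterion of Friedman and Miranda \cite{FM83}. That criterion rests on the smoothing theory of $d$-semistable surfaces \cite{Fri83} and on a contraction theorem of Shepherd-Barron \cite{SB83}. Both proofs begin with a singular fiber and deform it. Here we write down the general fibers first and obtain the cusp as their limit.

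Section 2 recalls the toric description of dual cusps and states the standard results that we use. The proof then takes three steps, one in each of Sections 3, 4, and 5:
\begin{enumerate}
\item A toric model of the rational surface gives a cyclic sequence of shears of the plane. We find a convex polygon whose boundary these shears unfold onto a ray, namely the ray separating the two quadrants that define the dual cusps.
\item The vertices of the polygon prescribe, as powers of a parameter $t$, the points at which to blow up the toric surface. Along the boundary of the polygon, the resulting surface $Y_t$ contains a long piece of the cusp with cycle $D'$, up to a very small error in the complex structure.
\item By solving a $\dbar$-equation, we extend the coordinate functions of the cusp to the part of the family enclosed by these pieces. Riemann's removable singularity theorem then completes the family over $t=0$.
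\end{enumerate}
We end with an example. The argument has no scattering, no triangulation, no normal crossings surface to smooth, and no divisor to contract in a central fiber. Deformation theory enters only at the last step, to remove rational double points. On the other hand, we obtain neither the semistable model of \cite{Eng18} nor the multi-parameter family of \cite{GHK15}.

Several of the ideas come from earlier work. The closest is \cite[\S4]{Eng18}, where the dual cusp is located by means of the fixed point and the eigenlines of an affine monodromy; we use the same device. The correspondence between shears and blow-ups appears in \cite{Sym03,KS06,GHK15}, and our charts on $Y_t$ are the cluster charts of \cite{GHK15b}. Constructing functions away from a singular point in order to fill that point in is also the strategy of \cite{GHK15}. Transplanting a function from an approximate model and correcting it by an $L^2$ estimate is the method of Tian \cite{Tia90} and Donaldson and Sun \cite{DS14}. Finally, the relation between smoothings of a cusp and anticanonical pairs whose periods tend to infinity is studied in \cite{Loo81,EF21} and, for cusps already known to be smoothable, by Park and Shin \cite{PS26}.

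\section{Background}

An \emph{anticanonical pair} $(Y,D)$ consists of a smooth projective rational surface and a cycle of rational curves $D\in|-K_Y|$. For a cycle of length $n$ we put $d_i=-D_i^2$ if $n>1$ and $d_1=2-D^2$ if $n=1$, and we extend $d_i$ periodically to all $i\in\Z$. Our goal is the following.

\begin{theorem}[Looijenga's Conjecture]\label{main}
Let $D$ and $D'$ be the cycles of dual cusps. If there is an anticanonical pair $(Y,D)$, then the cusp with cycle $D'$ is smoothable.
\end{theorem}

\begin{notation}
Let $T=(\C^*)^2$ and define $\ell\colon T\to\R^2$ by $\ell(z)=(-\log|z_1|,-\log|z_2|)$. A vector $v\in\Z^2$ gives a one-parameter subgroup $c\mapsto c^v$, and an integral linear form $m$ gives a character $z^m$. Thus
$$\ell(c^vz)=\ell(z)-(\log|c|)\,v,\qquad \log|z^m|=-m(\ell(z)).$$
\end{notation}

We recall Hirzebruch's description of cusps and the meaning of duality; see \cite[\S2]{Hir73}, \cite[III.2]{Loo81}, or \cite[\S7.1]{GHK15}. Extend an oriented basis $\nu_0,\nu_1$ of $\Z^2$ to a sequence with
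\begin{equation}\label{rec}
\nu_{i-1}+\nu_{i+1}=d_i\nu_i\qquad(i\in\Z),
\end{equation}
and define $\gamma\in SL_2(\Z)$ by $\gamma\nu_i=\nu_{i+n}$. Because $D$ is negative definite, there are real linear coordinates $(x,y)$ on $\R^2$ and a number $\lambda>1$ such that
$$\gamma(x,y)=(\lambda x,\lambda^{-1}y)$$
and the cones spanned by $\nu_i,\nu_{i+1}$ subdivide the quadrant $\{x>0>y\}$. Blowing up a node of $D$ inserts the vectors $\gamma^j(\nu_i+\nu_{i+1})$, and changes neither $\gamma$ nor the quadrant.

For each open quadrant $C$, adding one point to $\ell^{-1}(C)/\langle\gamma\rangle$ produces a normal surface with a cusp. It is resolved torically by a smooth $\gamma$-invariant fan subdividing $C$, with finitely many cones modulo $\gamma$. The quadrant $\{x>0>y\}$ gives the cusp with cycle $D$, and an adjacent quadrant gives its dual. So the singularity to be smoothed is the point $\infty$ of
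$$X=X^*\cup\{\infty\},\qquad X^*=\ell^{-1}\{x>0,\ y>0\}/\langle\gamma\rangle.$$
We also write $x,y$ for the functions $x\circ\ell$, $y\circ\ell$ on $T$. The product $\rho=xy$ descends to $X^*$, and its level sets are torus bundles over a circle. With $\rho(\infty)=+\infty$, the sets $\{\rho\geq H\}$ for $H>0$ form a basis of compact neighborhoods of $\infty$.

\begin{lemma}\label{decay}
If $f$ is holomorphic near $\{\rho\geq H\}\subset X$ and $f(\infty)=0$, then $f=O(e^{-c\sqrt{\rho}})$ on this set, for some $c>0$.
\end{lemma}

\begin{proof}
It suffices to treat the points with $\ell(z)$ in one cone of the fan. In the corresponding toric coordinates $\zeta_1,\zeta_2$, these points lie in the closed unit bidisc. Since $f$ vanishes on both axes, $f/\zeta_1\zeta_2$ is bounded on them. Now $-\log|\zeta_1\zeta_2|$ is a linear function of $\ell(z)$ that is positive on the cone away from $0$. By homogeneity it is at least $c\sqrt\rho$.
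\end{proof}

We use three more standard results. The first is an elementary consequence of the classification of minimal rational surfaces \cite[Proposition 1.3]{GHK15}.

\begin{proposition}[Toric models]\label{model}
After a sequence of blow-ups of nodes of $D$, an anticanonical pair $(Y,D)$ admits a birational morphism to a smooth projective toric surface $\oY$ that maps $D$ isomorphically onto the toric boundary $\oD$.
\end{proposition}

The second is H\"ormander's estimate in the form given by Demailly \cite[Th\'eor\`eme 4.1]{Dem82}; see also \cite[VIII, Theorems 5.2 and 6.1]{Dem12}. We state it for the bundle with weight $e^{-\varphi}$ and the form $\Theta\wedge\beta$.

\begin{theorem}\label{hormander}
Let $\Omega$ be a K\"ahler manifold with a smooth plurisubharmonic exhaustion and a nowhere vanishing holomorphic form $\Theta$ of top degree. Put $dV=|\Theta\wedge\overline\Theta|$. Let $\beta$ be a smooth $\dbar$-closed $(0,1)$-form, and let $\varphi$ be a smooth plurisubharmonic function that is strictly plurisubharmonic on the support of $\beta$. Then $\dbar u=\beta$ has a smooth solution with
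$$\int_\Omega|u|^2e^{-\varphi}\,dV\leq\int_\Omega|\beta|^2_{i\partial\dbar\varphi}\,e^{-\varphi}\,dV,$$
provided that the right side is finite.
\end{theorem}

The third is a familiar consequence of openness of versality \cite[II.1]{GLS07}.

\begin{lemma}\label{rdp}
A normal surface singularity is smoothable if it has a deformation over a disc whose other fibers have at worst rational double points.
\end{lemma}

\begin{proof}
The base of the semi-universal deformation has points arbitrarily near $0$ whose fibers have at worst rational double points. At such a point the family is versal for the multigerm of singularities of the fiber. These are hypersurface singularities, so there are smooth fibers nearby. Hence some arc through $0$ is not contained in the discriminant.
\end{proof}

\section{A Polygon with Straight Boundary}

Fix $(Y,D)$ as in Theorem \ref{main}. We blow up nodes as in Proposition \ref{model} and keep the notation $D$, $n$, $d_i$ for the result. Let $v_i$ be the primitive generators of the rays of the fan of $\oY$, indexed counterclockwise with period $n$. The toric formula $v_{i-1}+v_{i+1}=-\oD_i^2\,v_i$ becomes
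\begin{equation}\label{fan}
v_{i-1}+v_{i+1}=(d_i-k_i)v_i,\qquad k_i:=\oD_i^2-D_i^2\geq0.
\end{equation}
This is all that we use about $Y$. After blowing up one more node on both surfaces, we may assume that $k_0=0$. We take $\nu_0=v_0$ and $\nu_1=v_1$, and put $m_i=\det(v_i,\cdot\,)$.

\begin{definition}
Given points $p_i\in\R^2$ with $p_{i+n}=p_i$, put $a_i=m_i(p_i)$ and
$$S_i(p)=p+k_i\big(m_i(p)-a_i\big)v_i.$$
This is a shear fixing the line $p_i+\R v_i$. The \emph{unfolding maps} $G_i$, for $i\in\Z$, are defined by $G_0=\mathrm{id}$ and $G_i=G_{i-1}S_i$.
\end{definition}

In the next statement, a vertex of a polygon is allowed to have angle $\pi$.

\begin{proposition}\label{polygon}
There is a convex polygon $P$ with successive vertices $p_i$, $i\in\Z/n$, such that:
\begin{enumerate}
\item $m_i(p_{i-1})<a_i$ for all $i$, and $a_i\in\Z$ whenever $k_i>0$.
\item The rays $R_i=p_i+\R_{\geq0}v_i$ are pairwise disjoint, and $R_i\cap P=\{p_i\}$.
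\item $G_{i+n}=\gamma G_i$, and in the coordinates $(x,y)$ we have $G_{i-1}p_i=G_ip_i=(x_i,0)$, where $0<x_i<x_{i+1}$ and $x_{i+n}=\lambda x_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $b_i=-y(\nu_i)>0$ and $e_i=b_iv_{i+1}-b_{i+1}v_i$. Then $b_{i+n}=\lambda^{-1}b_i$ and $e_{i+n}=\lambda^{-1}e_i$. Equations \eqref{rec} and \eqref{fan} give
\begin{equation}\label{edges}
m_i(e_{i-1})=m_i(e_i)=b_i,\qquad e_{i-1}=e_i+k_ib_iv_i.
\end{equation}
Choose increasing arguments $\theta_i$ of the $v_i$ with $\theta_{i+n}=\theta_i+2\pi$. Then $e_i$ has an argument $\psi_i\in(\theta_{i+1},\theta_i+\pi)$, and $\psi_{i+n}=\psi_i+2\pi$. Both $\psi_{i-1}$ and $\psi_i$ lie in $(\theta_i,\theta_i+\pi)$, and $\det(e_{i-1},e_i)=k_ib_i^2\geq0$. So $0\leq\psi_i-\psi_{i-1}<\pi$. Thus $e_1,\dots,e_n$ turn once around the origin and lie in no closed half-plane. Suitable positive multiples of them sum to zero, and these are the successive edges $p_{i+1}-p_i$ of a convex polygon $P$.

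We next make the $a_i$ rational. The $n$-periodic sequences $(p_i)$ with $p_{i+1}-p_i\in\R e_i$ form a vector space of dimension at least $n$. Consider the linear map $(p_i)\mapsto(a_i)\in\R^n$. An element of its kernel has $p_i=r_iv_i$ with $r_{i+1}b_{i+1}=r_ib_i$. As $r_{i+n}=r_i$ and $\lambda\neq1$, every $r_i$ vanishes. The map is therefore an isomorphism, and a small perturbation of $P$ makes all $a_i$ rational.

The linear part of $S_i$ fixes $v_i$ and sends $v_{i+1}$ to $d_iv_i-v_{i-1}$. By induction, the linear part of $G_i$ sends $(v_i,v_{i+1})$ to $(\nu_i,\nu_{i+1})$. So $G_n$ has linear part $\gamma$, and has a unique fixed point, which is rational. Translating or dilating $P$ conjugates all the $S_i$ by the same map. We translate the fixed point to the origin and then dilate by a positive integer to make the $a_i$ integral. Now $G_n=\gamma$, so $G_{i+n}=\gamma G_i$. Also (1) holds, by \eqref{edges}.

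By \eqref{edges} again, the linear part of $G_i$ sends $e_i$ to $e_0$. Hence the points $q_i=G_{i-1}p_i=G_ip_i$ satisfy
$$q_{i+1}-q_i\in\R_{>0}\,e_0,\qquad q_{i+n}=\gamma q_i.$$
We have $y(e_0)=0$. We also have $x(e_0)>0$, because the positive sequence $x(\nu_i)/b_i$ is strictly monotone and is multiplied by $\lambda^2$ over a period. So $y(q_i)$ is constant and $x(q_i)$ is increasing. The relation $q_{i+n}=\gamma q_i$ forces $y(q_i)=0$ and $x(q_i)>0$, which proves (3).

Since $\det(e_i,v_i)<0$, the ray $R_i$ leaves $P$ at once. Given two of the rays, label them $R_i,R_j$ with $0<\theta_j-\theta_i\leq\pi$. By convexity, the chord $p_j-p_i$ has an argument in $[\psi_i,\psi_{j-1}]\subset(\theta_i,\theta_j+\pi)$. If the rays met, this chord would be a nonnegative combination of $-v_j$ and $v_i$, and so would have an argument in $[\theta_j+\pi,\theta_i+2\pi]$. This contradiction proves (2).
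\end{proof}

\section{A Neck in a Family of Anticanonical Pairs}

Let $t$ be the coordinate on a small disc $\Delta$, let $\Delta^*=\Delta\setminus\{0\}$, and put $s=-\log|t|$. We shrink $\Delta$ whenever necessary, so $s$ is always large. A subscript $t$ denotes the fiber over $t$.

On $T\times\Delta^*$, put $L(z,t)=\ell(z)/s$. We let an integral-affine map $p\mapsto Ap+v$ act on $T\times\Delta^*$ by $(z,t)\mapsto(t^vA(z),t)$. Then $L$ is equivariant, and the maps $S_i$ and $G_i$ act by automorphisms preserving
$$\Theta=d\log z_1\wedge d\log z_2\wedge d\log t.$$
For each $i$ with $k_i>0$, put
$$w_i=t^{a_i}z^{-m_i},\qquad g_i=1+w_i^{k_i}.$$
The function $w_i$ is invariant under $z\mapsto c^{v_i}z$, and
\begin{equation}\label{w}
\log|w_i|=s\big(m_i(L)-a_i\big),\qquad S_i^{-1}(z,t)=\big(w_i^{k_iv_i}z,\,t\big).
\end{equation}
For fixed $t$, the function $w_i$ restricts to a coordinate on the open torus orbit in $\oD_i$.

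\begin{definition}
Let $\cY$ be the blow-up of $\oY\times\Delta^*$ along the curves $\{g_i=0\}\subset\oD_i\times\Delta^*$, the $i$th of which consists of $k_i$ disjoint sections. Let $\cD$ be the strict transform of $\oD\times\Delta^*$, and put $\cU=\cY\setminus\cD$.
\end{definition}

The fibers $Y_t$ of $\cY$ are smooth rational surfaces. The threefold $\cU$ is K\"ahler, being open in a smooth quasi-projective variety. The form $\Theta$ has simple poles along $\oD\times\Delta^*$, and we have blown up smooth curves in the smooth part of this divisor. So $\Theta$ extends to a nowhere vanishing holomorphic form on $\cU$. It also descends to $X^*\times\Delta^*$. On both spaces we write $dV=|\Theta\wedge\overline\Theta|$.

Let $\xi,\eta,\tau$ be the real linear combinations of $\log z_1,\log z_2,\log t$ whose real parts are $x,y,s$. We give $X^*\times\Delta^*$ the metric
\begin{equation}\label{metric}
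\frac{|d\xi|^2}{x^2}+\frac{|d\eta|^2}{y^2}+|d\tau|^2,
\end{equation}
and denote its complex structure by $J_0$.

\begin{definition}
The \emph{neck} is $\cN=\{1\leq\rho\leq5s\}\subset X^*\times\Delta^*$. A tensor on $\cN$ is \emph{negligible} if it and each of its covariant derivatives is uniformly $O(s^{-r})$ for every $r$.
\end{definition}

\begin{proposition}\label{neck}
There is a $C^\infty$ embedding $\Phi\colon\cN\to\cU$ over $\Delta^*$ such that:
\begin{enumerate}
\item $\Phi$ preserves $dV$, and if $J$ is the complex structure pulled back from $\cU$, then $J-J_0$ is negligible.
\item For each $t$, the hypersurface $\Sigma_t=\Phi(\{\rho=1\}\times\{t\})$ bounds a compact connected domain $W_t\subset\cU_t$ containing $\Phi(\cN_t)$. The union $\cW$ of the $W_t$ is a smooth fiber bundle over $\Delta^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{The charts.} Suppose that $k_i>0$. Let $u$ be a character vanishing to first order along $\oD_i$. The blow-up of the ideal $(u,g_i)$ has a chart with coordinates $(u/g_i,w_i,t)\in\C\times\C^*\times\Delta^*$, in which $\cD=\{u/g_i=0\}$. In other words,
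$$\mu_i(z,t)=(g_i^{v_i}z,\,t)$$
extends across $g_i=0$ to a holomorphic open embedding $T\times\Delta^*\to\cU$. It preserves $\Theta$. It is nearly the identity where $|w_i|$ is small, and nearly $S_i^{-1}$ where $|w_i|$ is large. We modify it so that both statements hold exactly.

Fix a smooth function $\alpha\colon\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put
$$h_i=\alpha\Big(\frac{\log|w_i|}{\sqrt s}\Big)+\alpha\Big(-\frac{\log|w_i|}{\sqrt s}\Big)w_i^{k_i}.$$
Where $\big|\log|w_i|\big|\leq\sqrt s$ we have $h_i=g_i$, and we set $h_i/g_i=1$. Elsewhere, $h_i$ and $g_i$ have the same dominant term, and their other terms are smaller by a factor of at least $e^{\sqrt s}$. Hence
\begin{equation}\label{small}
\log(h_i/g_i)\text{ and all its derivatives in the coordinates }\xi,\eta,\tau\text{ are }O(e^{-\sqrt s}).
\end{equation}
Since $h_i/g_i$ depends only on $w_i$ and $t$, the map $(z,t)\mapsto((h_i/g_i)^{v_i}z,t)$ is a diffeomorphism of $T\times\Delta^*$ preserving $dV$. Following it by $\mu_i$ gives a smooth open embedding
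$$\sigma_i\colon T\times\Delta^*\to\cU,\qquad\sigma_i(z,t)=(h_i^{v_i}z,\,t)\quad\text{where }h_i\neq0.$$
It sends the locus $h_i=0$ to the exceptional divisors over $\oD_i$. It is the identity where $\log|w_i|\leq-2\sqrt s$, and it is $S_i^{-1}$ where $\log|w_i|\geq2\sqrt s$. When $k_i=0$, we let $\sigma_i$ be the inclusion of $T\times\Delta^*$ in $\cU$.

\smallskip
\textbf{Gluing.} Cover $(0,\infty)$ by open intervals $I_i\ni x_i$ with $\overline{I_i}\subset(x_{i-1},x_{i+1})$ and $I_{i+n}=\lambda I_i$. Only consecutive intervals meet. Let $\tN\subset T\times\Delta^*$ be the preimage of $\cN$, and let $\tN_i$ be the part where $x/s\in I_i$. Define
$$\Phi=\sigma_i\circ G_{i-1}^{-1}\quad\text{on }\tN_i.$$
On $\tN_i$ we have $y=O(1)$, so $L=(x/s,0)+O(1/s)$. If $k_i>0$, then \eqref{w} and Proposition \ref{polygon}(1),(3) give
$$\log|w_i|\circ G_{i-1}^{-1}=c_i\,s\,(x/s-x_i)+O(1)$$
for a constant $c_i>0$. So if $x/s$ stays in a compact subset of $(x_i,x_{i+1})$ and $s$ is large, the formulas on $\tN_i$ and on $\tN_{i+1}$ both reduce to
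\begin{equation}\label{mid}
\Phi=G_i^{-1}.
\end{equation}
In particular they agree on the overlap. As $G_{i+n}=\gamma G_i$, the map $\Phi$ descends to $\cN$, and only finitely many indices need be considered. It is an immersion preserving $dV$. On $\tN_i$ the functions $x^{\pm1},y^{\pm1}$ are $O(s)$, so passing from the coordinates $\xi,\eta,\tau$ to the metric \eqref{metric} costs only powers of $s$. Since $\mu_i$ and $G_{i-1}$ are holomorphic, (1) follows from \eqref{small}.

\smallskip
\textbf{Injectivity.} The maps $G_i^{-1}\colon[x_i,x_{i+1}]\times\{0\}\to[p_i,p_{i+1}]$ identify $(0,\infty)/\lambda^{\Z}$ with $\partial P$. Thus $x/s$ assigns to each point of $\cN$ a point of $\partial P$, which we call its \emph{foot}. Consider a sequence in $\cN$ with $t\to0$ whose feet converge to $p$. We claim:
\begin{enumerate}
\item[(a)] If $p$ is not a vertex, then $L\circ\Phi\to p$ along the sequence.
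\item[(b)] If $p=p_i$, then eventually each image under $\Phi$ either lies on an exceptional divisor over $\oD_i$, or has $L$ within $o(1)$ of the ray $R_i$.
\end{enumerate}
Indeed, (a) follows from \eqref{mid}. In (b), we are applying $\sigma_i$ to points with $L\to p_i$, and there is nothing to prove if $k_i=0$. Otherwise, where $h_i\neq0$,
$$L\circ\sigma_i=L-\frac{\log|h_i|}{s}\,v_i,\qquad\log|h_i|\leq\log(1+|w_i|^{k_i})=o(s).$$

Suppose now that $\Phi$ identifies two distinct points of $\cN_t$ for a sequence $t\to0$. Pass to a subsequence along which both feet converge. The rays $R_i$ are at positive distance from each other and meet $P$ only at its vertices, so (a) and (b) show that the two limits coincide. The two points then eventually lift to the same $\tN_i$, on which $\Phi$ is injective. This is a contradiction. So $\Phi$ is injective once $\Delta$ is small, and it is an embedding because $\cN$ is proper over $\Delta^*$.

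\smallskip
\textbf{The inside.} As $Y_t$ is simply connected, the closed connected hypersurface $\Sigma_t$ divides it into two components. Let $W_t$ be the closure of the one that meets $\Phi(\cN_t)$. We must show that the connected curve $\cD_t$ lies in the other.

Since $k_0=0$, the map $\Phi$ is the inclusion on $\tN_0$. Choose $z\in T$ with $x=sx_0$ and $xy=1$, and consider the path $(e^{-r})^{v_0}z$ for $r\geq0$. It starts on $\Sigma_t$ and converges to a point of $\cD_t$. Along it,
$$xy=\big(sx_0+r\,x(v_0)\big)\Big(\frac1{sx_0}-rb_0\Big),$$
which has negative derivative for all $r\geq0$ when $s$ is large. So the path leaves $W_t$ transversally and does not return to $\tN_0$. Moreover $L$ stays within $o(1)$ of $R_0$ along the path. By (a) and (b), when $t$ is small, any point of $\cN_t$ mapped onto the path has its foot near $p_0$, and so lifts to $\tN_0$. Hence the path never meets $\Sigma_t$ again, and $\cD_t\cap W_t=\emptyset$. Finally, the pairs $(Y_t,\Sigma_t)$ form a smooth fiber bundle by Ehresmann's theorem, and therefore so do the $W_t$.
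\end{proof}

\section{A Proof of Looijenga's Conjecture}

We identify $\cN$ with its image in $\cW$. On $\cW$, the operator $\dbar$ and the words ``holomorphic'' and ``plurisubharmonic'' refer to the complex structure $J$ of $\cU$. Before proving the theorem, we show that functions on the cusp extend to the family. Consider
$$\varphi_0=\frac1s-\log\rho\quad\text{on }\cN,\qquad\varphi_1=-\log(3s)\quad\text{on }\cW.$$
The function $\varphi_1$ is plurisubharmonic, being a convex function of the pluriharmonic function $s$. The Levi form of $\varphi_0$ with respect to $J_0$ is
$$\frac{|d\xi|^2}{4x^2}+\frac{|d\eta|^2}{4y^2}+\frac{|d\tau|^2}{2s^3}.$$
The first two covariant derivatives of $\varphi_0$ are bounded and $J-J_0$ is negligible. So with respect to $J$ as well, the Levi form is at least $cs^{-3}$ times the metric \eqref{metric}, for some $c>0$.

Let $\varphi$ be a regularized maximum of $\varphi_0$ and $\varphi_1$ \cite[I, \S5]{Dem12}. It is smooth and plurisubharmonic, it lies between $\max(\varphi_0,\varphi_1)$ and $\max(\varphi_0,\varphi_1)+\frac1{10}$, and it equals the maximum wherever $|\varphi_0-\varphi_1|\geq\frac1{10}$. Thus $\varphi=\varphi_0$ where $\rho\leq2s$, and $\varphi=\varphi_1$ where $\rho\geq4s$. We extend $\varphi$ by $\varphi_1$ to all of $\cW$. For a large constant $H$, put
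$$\Omega=\{\varphi<-\log H\}\subset\cW.$$
We have $\rho>H$ on $\Omega\cap\cN$ and $s>H/3$ on $\Omega$. So $\Omega$ stays away from $\partial\cW$ and from the boundary circle of $\Delta$, and
$$s+(-\log H-\varphi)^{-1}$$
is a smooth plurisubharmonic exhaustion of $\Omega$. For small $t$, the fiber $\Omega_t$ is $W_t$ with the collar $\{\rho\leq He^{1/s}\}$ removed. In particular it is connected.

\begin{proposition}\label{extend}
Let $f$ be holomorphic on $\{\rho>H/2\}\subset X$, with $f(\infty)=0$. There is a holomorphic function $F$ on $\Omega$ such that $F(\cdot,t)\to f$ as $t\to0$, uniformly on compact subsets of $\{\rho>H\}\subset X^*$.
\end{proposition}

\begin{proof}
Put $\chi=\alpha(\rho/s)$, extend $\chi f$ by zero from $\Omega\cap\cN$ to $\Omega$, and let
$$\beta=\dbar(\chi f)=\chi\,\dbar f+f\,\dbar\chi.$$
Since $f$ is bounded on $\{\rho\geq2H/3\}$, Cauchy's estimates on the universal cover of $X^*$ bound each of its covariant derivatives on $\{\rho>H\}$. As $f$ is $J_0$-holomorphic, $\dbar f$ is negligible there. The form $\dbar\chi$ is bounded and is supported where $\rho\geq s$, and there $f=O(e^{-c\sqrt s})$ by Lemma \ref{decay}. Hence $|\beta|=O(s^{-r})$ for every $r$.

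The support of $\beta$ lies in the part of $\cN$ where $\rho\leq2s$. There the Levi form of $\varphi$ is at least $cs^{-3}$ times the metric, and $e^{-\varphi}\leq2s$. The region $\{1\leq\rho\leq2s\}\subset X^*$ has volume $O(s)$ for the Haar measure of $T$. So the right side of the estimate in Theorem \ref{hormander} is finite. Since $e^{-\varphi}\geq1$, we obtain a function $u$ with
$$\dbar u=\beta,\qquad\int_\Omega|u|^2\,dV<\infty.$$
The function $F=\chi f-u$ is holomorphic.

Let $K\subset\{\rho>H\}$ be a closed coordinate ball in $X^*$. Consider the sets $K\times\{|\tau-\tau_0|\leq1\}$ as $\operatorname{Re}\tau_0\to\infty$, identified with each other by translation in $\tau$. These translations preserve $dV$, so $u\to0$ in $L^2$ on these sets. Eventually $\chi=1$ on them, and we have $J\to J_0$ and $\dbar u=\dbar f\to0$ in $C^\infty$. The interior elliptic estimates for $\dbar$ therefore hold with uniform constants, and give $u\to0$ locally uniformly in the interior.
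\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By local parametrization, we may choose generators $f_1,\dots,f_N$ of the maximal ideal of $\mathcal O_{X,\infty}$ so that $\pi=(f_1,f_2)$ is a finite map germ, say of degree $\delta$, and $f_3$ separates the points of a general fiber of $\pi$. Take $H$ so large that Proposition \ref{extend} applies to every $f_j$. Call the resulting functions $F_j$, and put $\Pi=(F_1,F_2)$.

Choose a compact neighborhood $Z\subset\{\rho>H\}$ of $\infty$, with smooth boundary, on which $\pi$ is a $\delta$-sheeted branched cover of a closed ball of radius $2\epsilon$ about $0$ and $\pi^{-1}(0)=\{\infty\}$. Let $B$ be the open ball of radius $\epsilon$, and put $X_B=Z\cap\pi^{-1}(B)$.

\smallskip
\textbf{A family of branched covers.} For small $t$, the hypersurface $\partial Z\times\{t\}$ of the neck bounds a compact domain $Z_t\subset\Omega_t$, obtained from $W_t$ by deleting the points of the neck that lie over $X\setminus Z$. On $\partial Z$ we have $F_j(\cdot,t)\to f_j$ uniformly. After shrinking $\Delta$, this has two consequences. First, by the maximum principle, the $F_j$ are bounded on $\bigcup_tZ_t$. Second, $\Pi(\cdot,t)$ and $\pi$ are homotopic as maps $\partial Z\to\C^2\setminus\overline B$. Put
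$$M_t=Z_t\cap\Pi^{-1}(B),\qquad\cM=\bigcup_{t\in\Delta^*}M_t.$$
Then $\cM$ is open in $\Omega$, the map $\Psi=(\Pi,t)\colon\cM\to B\times\Delta^*$ is proper, and each map $M_t\to B$ has degree $\delta$, since the degree can be computed on $\partial Z$. As $\delta>0$ and $\Omega_t$ is connected, the Jacobian of $\Pi|_{\Omega_t}$ vanishes only on a nowhere dense set. By the theorems of Remmert and Sard, the critical values of $\Psi$ form an analytic set $\Gamma$ containing no $B\times\{t\}$. So $\Psi^{-1}(\Gamma)$ is nowhere dense in each $M_t$, and $\Psi$ is a $\delta$-sheeted covering over the complement of $\Gamma$.

\smallskip
\textbf{Extension over the origin.} For $(b,t)\notin\Gamma$, put
$$Q(b,t,\zeta)=\prod_{\Psi(q)=(b,t)}\big(\zeta-F_3(q)\big).$$
The coefficients of this polynomial in $\zeta$ are bounded and holomorphic. They extend across $\Gamma$, and then across $t=0$, to all of $B\times\Delta$.

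Let $b\in B$ be general, so that $\pi$ is unramified at its preimages $q_1,\dots,q_\delta\in X_B$ and the values $f_3(q_k)$ are distinct. Near each $q_k$, the maps $\Pi(\cdot,t)$ converge uniformly to the local homeomorphism $\pi$. By invariance of the local degree:
\begin{quote}
$(*)$\quad As $(b',t)\to(b,0)$ with $t\neq0$ and $(b',t)\notin\Gamma$, the $\delta$ points of $\Psi^{-1}(b',t)$ eventually lie in the neck, and their images in $X^*$ converge to $q_1,\dots,q_\delta$. The values of $F_j$ at these points converge to $f_j(q_1),\dots,f_j(q_\delta)$.
\end{quote}
Thus $Q(b,0,\zeta)=\prod_k(\zeta-f_3(q_k))$, which has simple roots. After shrinking $\Delta$, the discriminant of $Q$ vanishes identically on no $B\times\{t\}$.

Let $\cX$ be the normalization of the hypersurface $\{Q=0\}\subset B\times\Delta\times\C$. It has pure dimension three and is finite over $B\times\Delta$, so it is flat over $\Delta$. The proper map $(\Psi,F_3)$ from $\cM$ to $\{Q=0,\ t\neq0\}$ is an isomorphism away from $\Gamma$ and the discriminant. It therefore lifts to a proper bimeromorphic map $\cM\to\cX\setminus\cX_0$, which is bimeromorphic on each fiber. Since $\cX$ is normal, the bounded functions $F_j$ descend to $\cX\setminus\cX_0$ and extend holomorphically to $\cX$.

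\smallskip
\textbf{The central fiber.} The map $\cX\to B\times\Delta$ is unramified over $(b,0)$ for general $b$, so $\cX_0$ is generically reduced. As a Cartier divisor in a normal space, it is then reduced. Both $\cX_0$ and $X_B$ are finite and bimeromorphic over the surface $\{Q(b,0,\zeta)=0\}$, the latter by $(\pi,f_3)$. Since $X_B$ is normal, we obtain a map $\iota\colon X_B\to\cX_0$, which is the normalization. By $(*)$,
$$\iota^*F_j=f_j\qquad(j=1,\dots,N).$$
The point $\infty$ is the only preimage of $o=\iota(\infty)$. So $\mathcal O_{\cX_0,o}\subset\mathcal O_{X,\infty}$ is a finite extension of local rings, and the maximal ideal of the first generates that of the second. By Nakayama's lemma the rings are equal. Hence $(\cX,o)\to(\Delta,0)$ is a deformation of the cusp $(X,\infty)$.

\smallskip
\textbf{The other fibers.} Normality of the fibers is an open condition in a flat family, so the $\cX_t$ are normal in a neighborhood of $o$. For $t\neq0$ they are resolved there by $M_t\subset Y_t\setminus\cD_t$, which has trivial canonical bundle. By adjunction, every exceptional curve of this resolution is a smooth rational curve of self-intersection $-2$. So these fibers have at worst rational double points, and Lemma \ref{rdp} shows that $(X,\infty)$ is smoothable.
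\end{proof}

We finish by writing down the family for a cusp treated in \cite{FM83} and \cite{Eng18}.

\begin{example}
The cusp with cycle $(6,9)$ has multiplicity eleven, and its dual cycle is
$$(d_0,\dots,d_{10})=(3,2,2,2,3,2,2,2,2,2,2).$$
One of the toric models in \cite{Eng18} has $k_2=k_5=k_{10}=1$ and all other $k_i=0$. With $v_0=(1,0)$ and $v_1=(0,1)$, equation \eqref{fan} gives
$$v_2=(-1,2),\qquad v_5=(-2,-1),\qquad v_{10}=(3,-1).$$
Put $\kappa=2-\sqrt3$. Then $\lambda=\kappa^{-3}$, and we may take $P$ to be the triangle with corners
$$p_{10}=\tfrac15(v_2-\kappa v_{10}),\qquad p_2=\kappa^{-1}p_{10},\qquad p_5=p_2+\tfrac15(1+\sqrt3)(v_5-\kappa v_2),$$
the other $p_i$ being placed in order along its sides. The corners are irrational, but $(a_2,a_5,a_{10})=(1,-4,1)$. So $Y_t$ is the blow-up of $\oY$ at the three points
$$t\,z_1^2z_2=-1\ \text{ on }\oD_2,\qquad t^{-4}z_1^{-1}z_2^2=-1\ \text{ on }\oD_5,\qquad t\,z_1^{-1}z_2^{-3}=-1\ \text{ on }\oD_{10}.$$
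As $t\to0$, the open sets $M_t\subset Y_t$ degenerate to the cusp $(6,9)$.
\end{example}

\end{document}
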